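\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Volume and total curvature of closed submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension at least three, the volume of a closed hypersurface lying in the unit ball is not controlled by its total absolute curvature, so that Burago's inequality for surfaces does not extend. We also show that it does extend under any lower bound on the Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}
In [Fa], F\'ary showed that a closed plane curve lying in a disc of radius $R$ has length at most $R$ times its total curvature, and he gave a similar estimate for surfaces. The sharp inequality for a closed surface $M$ in a ball of radius $R$ of $\R^3$ is due to Burago (see [BZ] and [Oa]):
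$$\operatorname{area}(M)\le R^2\int_M |K|\,dx.$$
It requires no assumption on the topology of $M$ or on the sign of its curvature.

In [Oa], Oancea studied the problem of extending this inequality to closed hypersurfaces of $\R^{n+1}$, where $K$ becomes the Gauss-Kronecker curvature. The conjecture that guides his paper is that a hypersurface with bounded extrinsic diameter and large volume must have large total curvature. The expected inequality reads:
$$\vol(M)\le C_nR^n\int_M|K|\,dx. \eqno(*)$$
He obtained such an estimate for $n=3$ under conditions on the Ricci curvature, and a semi-local version in every dimension on domains where $K$ does not vanish. As far as we know, the general case has remained open.

Here we settle this problem in the negative for every $n\ge3$, and we examine which curvature assumptions restore the inequality. The following notations are used throughout:
\begin{itemize}
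\item $B_R$ is the closed ball of radius $R$ about the origin, in the Euclidean space under consideration, and $s_k$ is the volume of $S^k$,
\item $\tau(f)$ is the Chern-Lashof total curvature of an immersion $f$, that is the mean number of critical points of a height function,
\item for a hypersurface, $H_j$ is the $j$-th normalized mean curvature, $K=H_n$ and $T(M)=\int_M|K|\,dx$.
\end{itemize}
Let $f$ be an embedding of a closed manifold of dimension $n\ge3$ in a Euclidean space of any dimension. We show (Theorem 3.2) that there are embeddings $f_i$, converging uniformly to $f$, such that:
$$\tau(f_i)\longrightarrow\tau(f)\qquad\hbox{and}\qquad\vol(f_i)\longrightarrow+\infty.$$
In particular (Corollary 3.3), the unit ball of $\R^{n+1}$ contains embedded spheres of arbitrarily large volume whose total curvature is as close as we wish to that of a convex hypersurface. So $(*)$ fails, and it still fails if its right-hand side is replaced with any locally bounded function of $R$ and $T(M)$. When $n\ge 2k+3$, there are even immersed counterexamples with $H_1,\ldots,H_k>0$ (Theorem 3.6). They have positive mean curvature for $k=1$, $n\ge5$, and positive scalar curvature for $k=2$, $n\ge7$.

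In the opposite direction, we prove (Theorem 4.1 and Corollary 4.2) that for every $n\ge2$ and every $\alpha\ge0$:
$$\operatorname{Ric}\ge-\frac{\alpha}{R^2}\quad\Longrightarrow\quad\vol(M)\le C(n,\alpha)R^n\,T(M).$$
Finally we determine which Lipschitz-Killing integrals are controlled by the total curvature (Theorem 4.4):
$$\sup_{M\subset B_R}\ \frac{\left|\int_MH_j\,dx\right|}{R^{n-j}\,T(M)}=
\begin{cases}1&\hbox{if } n-2\le j\le n,\\ +\infty&\hbox{if } 0\le j\le n-3.\end{cases}$$
Burago's inequality is the case $n=2$, $j=0$.

Section 2 contains the definitions and the classical formulas that we need. The counterexamples are built in Section 3, first over a flat disc, then on an arbitrary submanifold, and last on tubes. Section 4 is devoted to the positive results.

\section{Curvature integrals of closed submanifolds}

All manifolds and maps are smooth, and closed manifolds are connected. Let $M$ be a closed manifold of dimension $n\ge2$ and let $f:M\to\R^N$ be an immersion. We give $M$ the induced metric, and we write $\vol(f)$ or $\vol(M)$ for its volume. Let $II$ be the second fundamental form. For a normal vector $\xi$, the symmetric operator $A_\xi$ is defined by $\langle A_\xi X,Y\rangle=\langle II(X,Y),\xi\rangle$. Let $S_x$ be the unit sphere of the normal space at $x$. The total curvature of a Borel set $U\subset M$ is:
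$$\tau(f,U)=\frac1{s_{N-1}}\int_U\int_{S_x}|\det A_\xi|\,d\xi\,dx,$$
and $\tau(f)=\tau(f,M)$. By the area formula, $\tau(f,U)$ is the mean value, over $\xi\in S^{N-1}$, of the number of critical points of $\langle f,\xi\rangle$ in $U$. Hence it is invariant under similarities, and it can be computed in any affine subspace of dimension greater than $n$ that contains $f(U)$. Chern and Lashof [CL] proved that $\tau(f)$ is at least the sum of the Betti numbers of $M$, that $\tau(f)\ge2$, and that $\tau(f)=2$ exactly for the convex hypersurfaces of the affine subspaces of dimension $n+1$.

Suppose now that $N=n+1$. Let $\nu$ be a unit normal field, let $S=d\nu=-A_\nu$, and let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues of $S$. We put $H_j=\sigma_j/\binom nj$ and $K=H_n$. The function $|H_j|$ makes sense even if $\nu$ exists only locally, and:
$$T(M)=\int_M|K|\,dx=\frac{s_n}2\,\tau(f).$$
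Whenever the sign of $H_j$ matters, we assume that $\nu$ is defined on all of $M$. The numbers $\int_MH_j\,dx$ are then the Lipschitz-Killing integrals of $M$. We say that $M$ is $k$-convex if $H_1,\ldots,H_k\ge0$, and strictly $k$-convex if $H_1,\ldots,H_k>0$. The scalar curvature is $n(n-1)H_2$.

Let $h=\langle f,\nu\rangle$ and let $f^\top=f-h\nu$ be the tangential part of $f$. One has $\nabla f^\top=I-hS$ and $\nabla h=Sf^\top$. The Newton tensors $P_j=\sum_{i=0}^j(-1)^i\sigma_{j-i}S^i$ are divergence free and satisfy (see [Re]):
$$\operatorname{tr}P_j=(n-j)\sigma_j,\qquad\operatorname{tr}(P_jS)=(j+1)\sigma_{j+1},\qquad P_{n-1}S=KI.$$
Therefore, for $j\in\{0,\ldots,n-1\}$:
\begin{equation}\label{div}
\operatorname{div}(P_jf^\top)=(n-j)\sigma_j-(j+1)h\,\sigma_{j+1}.
\end{equation}
Integration gives the Minkowski-Hsiung formulas [Hs]:
\begin{equation}\label{mink}
\int_MH_j\,dx=\int_Mh\,H_{j+1}\,dx.
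\end{equation}

\section{Submanifolds with large volume and small total curvature}
We use the corrugations and spirals that Kuiper [Ku] and Nash [Na] introduced to lengthen a submanifold. What matters for us is that they oscillate in one direction only. The large entries of the Hessian then lie in a single row and a single column, and the minors of order at least three are small.

In each dimension, we fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $B_{1/2}$ and supported in the interior of $B_1$. Since $\chi$ is nonnegative with bounded second derivatives, $|D\chi|^2\le C\chi$. In this section, $C$ stands for various constants that depend only on $n$ and $\chi$.

\subsection{The flat case}
For $\omega\ge1$, let $\Gamma_\omega\subset\R^{n+1}$ be the graph over $B_1\subset\R^n$ of the function:
$$u_\omega(x)=\omega^{-3/4}\chi(x)\sin(\omega x_1).$$

\begin{proposition}
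Let $n\ge3$. As $\omega\to+\infty$, the volume of $\Gamma_\omega$ tends to $+\infty$, while:
$$\int_{\Gamma_\omega}|\sigma_j|\le C\omega^{-1/4}\qquad\hbox{for } j\in\{3,\ldots,n\}.$$
\end{proposition}

{\it Proof.} On $B_{1/2}$ we have $\partial_1u_\omega=\omega^{1/4}\cos(\omega x_1)$, so:
$$\vol(\Gamma_\omega)\ge\omega^{1/4}\int_{B_{1/2}}\cos^2(\omega x_1)\,dx.$$
The last integral tends to $\frac12\vol(B_{1/2})$, which proves the first assertion.

For $i,l\ge2$, we have:
$$|\partial_1^2u_\omega|\le C\omega^{-3/4}\omega^2,\qquad|\partial_1\partial_iu_\omega|\le C\omega^{-3/4}\omega,\qquad|\partial_i\partial_lu_\omega|\le C\omega^{-3/4}.$$
In other words $D^2u_\omega=\omega^{-3/4}\Delta E\Delta$, where $\Delta=\operatorname{diag}(\omega,1,\ldots,1)$ and the entries of $E$ are bounded by $C$. Every minor of order $j$ of $D^2u_\omega$ is thus bounded by $C\omega^{2-3j/4}$, and this is at most $C\omega^{-1/4}$ when $j\ge3$.

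Let $g$ be the matrix of the induced metric and let $W=(1+|Du_\omega|^2)^{1/2}$. The volume element is $W\,dx$ and $S=\pm W^{-1}g^{-1}D^2u_\omega$. Hence:
$$|\sigma_j|\,W=W^{1-j}\left|\operatorname{tr}\left(\Lambda^jg^{-1}\circ\Lambda^jD^2u_\omega\right)\right|\le C\omega^{-1/4},$$
because $W\ge1$ and $g\ge I$. $\hfill\Box$

\subsection{The general case}
An arbitrary submanifold can be made flat near a point at little cost, and the graph $\Gamma_\omega$ can then be inserted.

\begin{theorem}
Let $M$ be a closed manifold of dimension $n\ge3$, let $f:M\to\R^N$ be an immersion and let $U\subset M$ be a nonempty open set. For all $\delta>0$ and $V>0$, there is an immersion $\tilde f:M\to\R^N$, equal to $f$ outside $U$, such that:
$$\sup_M|\tilde f-f|<\delta,\qquad|\tau(\tilde f)-\tau(f)|<\delta,\qquad\vol(\tilde f)>V.$$
If $f$ is an embedding, so is $\tilde f$. If $N=n+1$, each of the integrals $\int_M|H_j|\,dx$, $3\le j\le n$, changes by less than $\delta$.
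\end{theorem}

{\it Proof.} After a rigid motion, there is $r_0>0$ such that $f$ maps a disc contained in $U$ diffeomorphically onto the graph of a map $\varphi:B_{r_0}\to\R^{N-n}$, with $\varphi(0)=0$, $D\varphi(0)=0$ and $|\varphi|<r_0$. If $f$ is an embedding, we take $r_0$ so small that $f(M)$ has no other point in $B_{r_0}\times B_{r_0}$. We modify $f$ by changing $\varphi$ near the origin.

For $0<r<r_0$, let $\varphi_r(x)=(1-\chi(x/r))\varphi(x)$. This map vanishes on $B_{r/2}$ and equals $\varphi$ outside $B_r$. As $\varphi=O(|x|^2)$ and $D\varphi=O(|x|)$, its first and second derivatives are bounded independently of $r$. So the part lying over $B_r$ contributes $O(r^n)$ to each of the curvature integrals of the statement, both for $\varphi$ and for $\varphi_r$. Moreover $\varphi_r-\varphi=O(r^2)$. We fix $r$ so that passing from $\varphi$ to $\varphi_r$ changes the immersion and these integrals by less than $\delta/2$.

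Let $e$ be a unit vector of $\R^{N-n}$. We define $\tilde f$ by means of the map:
$$\tilde\varphi(x)=\varphi_r(x)+\frac r2\,u_\omega\Big(\frac{2x}r\Big)\,e.$$
This replaces the flat disc $B_{r/2}\times\{0\}$, which carries no curvature, with a copy of $\Gamma_\omega$ scaled by the fixed factor $r/2$. This copy lies in $\R^n\times\R e$, so its total curvature is $\frac2{s_n}\int_{\Gamma_\omega}|\sigma_n|$. By Proposition 3.1, all the required inequalities hold for $\omega$ large. For $\omega$ large we also have $|\tilde\varphi|<r_0$, so $\tilde f$ is injective if $f$ is. $\hfill\Box$

Applying this to the round sphere of radius $1/2$, we obtain:

\begin{corollary}
Let $n\ge3$, $\delta>0$ and $V>0$. There is an embedded sphere $M\subset B_1\subset\R^{n+1}$ such that:
$$T(M)<s_n+\delta\qquad\hbox{and}\qquad\vol(M)>V.$$
In particular, there is no constant $C_n$ for which $(*)$ holds.
\end{corollary}
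$\hfill\Box$

The bound on $T(M)$ cannot be improved. Indeed $T(M)\ge s_n$, and in the case of equality $M$ is convex, so that $\vol(M)\le s_n$. Note also that in these examples all the integrals $\int_M|H_j|\,dx$ with $j\ge3$ stay bounded, so they do not control the volume even when taken together.

\subsection{The case of tubes}
The principal curvatures of the above examples are large and of both signs. To obtain $k$-convex examples, we pass to tubes of variable radius.

Let $k\ge1$ and $d=n-k\ge2$. Let $Y\subset\R^{n+1}$ be a closed submanifold of dimension $d$, and let $\rho$ be a positive function on $Y$ with $|\nabla\rho|<1$. We put $b=(1-|\nabla\rho|^2)^{1/2}$. On the unit normal bundle $M$ of $Y$, which has dimension $n$, we consider the maps:
$$\nu(y,\xi)=-\nabla\rho(y)+b(y)\,\xi,\qquad F(y,\xi)=y+\rho(y)\,\nu(y,\xi).$$
The vector $\nu$ has length one, and $\langle dF,\nu\rangle=\langle dy,\nu\rangle+d\rho=0$. For fixed $(y,\xi)$, the function $\langle\,\cdot\,,\nu(y,\xi)\rangle+\rho$ on $Y$ has a critical point at $y$. Its Hessian there is:
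$$Q(y,\xi)=\nabla^2\rho+b\,A_\xi.$$
Here $\nabla$, $II$ and $A_\xi$ refer to $Y$.

\begin{lemma}
There is $\eta\in(0,1)$, depending only on $n$, with the following property. If $|\nabla\rho|$, $\rho|\nabla^2\rho|$ and $\rho|II|$ are everywhere at most $\eta$, then $F$ is an immersion, it is strictly $k$-convex for the normal $\nu$, and:
$$\vol(F)\ge\frac{s_k}2\int_Y\rho^k\,dy,\qquad T(M)=\int_Y\int_{S_y}b^{k-1}|\det Q|\,d\xi\,dy.$$
\end{lemma}

{\it Proof.} The normal connection identifies the tangent space of $M$ at $(y,\xi)$ with $T_yY\oplus T_\xi S_y=\xi^\perp$. For $(X,Z)$ in this space:
$$d\nu(X,Z)=-QX-II(X,\nabla\rho)-\frac{\nabla^2\rho(X,\nabla\rho)}b\,\xi+bZ,$$
$$dF(X,Z)=X+d\rho(X)\,\nu+\rho\,d\nu(X,Z).$$
The hypotheses are invariant under homotheties, so at a given point we may assume that $\rho=1$. The two linear maps above are then continuous functions of the values of $\nabla\rho$, $\nabla^2\rho$ and $II$ at this point. When these values vanish, $d\nu(X,Z)=Z$ and $dF(X,Z)=X+Z$. In that case the Jacobian of $F$ is $1$, and the principal curvatures are $1$ with multiplicity $k$ and $0$ with multiplicity $d$. So for $\eta$ small, $H_1,\ldots,H_k$ are positive and the Jacobian is at least $1/2$. Before rescaling, it is at least $\rho^k/2$.

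The number $T(M)$ is the integral of the Jacobian of $\nu:M\to S^n$. The orthogonal projection from $\nu^\perp$ to $\xi^\perp$ has Jacobian $\langle\nu,\xi\rangle=b$. Its composition with $d\nu$ is block triangular, with diagonal blocks $-Q$ and $bI_k$. Hence the Jacobian of $\nu$ is $b^{k-1}|\det Q|$. $\hfill\Box$

Tubes of constant radius already give the following result.

\begin{corollary}
Let $0\le k\le n-3$. There are closed embedded hypersurfaces $M\subset B_1\subset\R^{n+1}$ with $T(M)\le3s_n$ and $\int_MH_k\,dx$ arbitrarily large.
\end{corollary}

{\it Proof.} For $k=0$, this is Corollary 3.3. For $k\ge1$, Theorem 3.2 provides an embedded sphere $Y\subset B_{1/2}$ of dimension $d=n-k\ge3$, with $\tau(Y)\le3$ and with volume as large as we wish. If $\rho$ is a small constant, $F$ is an embedding in $B_1$ and $T(M)=s_n\tau(Y)$. Let $\mu_1,\ldots,\mu_d$ be the eigenvalues of $A_\xi$. The principal curvatures of the tube are $1/\rho$, with multiplicity $k$, and the numbers $-\mu_i/(1-\rho\mu_i)$. The Jacobian of $F$ is $\rho^k\prod_i(1-\rho\mu_i)$. Therefore $\int_M\sigma_k\,dx$ tends to $s_k\vol(Y)$ as $\rho\to0$. $\hfill\Box$

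These tubes are too thin to have large volume. We now let the radius follow the amplitude of the oscillation.

\begin{theorem}
Let $k\ge1$ and $n\ge2k+3$. For all $\delta>0$ and $V>0$, there is a strictly $k$-convex immersion of $M=S^{n-k}\times S^k$ in $B_1\subset\R^{n+1}$ such that:
$$T(M)<2s_n+\delta\qquad\hbox{and}\qquad\vol(M)>V.$$
\end{theorem}

{\it Proof.} By scaling, it is enough to construct the immersions in a ball of fixed radius. Let $d=n-k$, so that $d\ge k+3$, and write $\R^{n+1}=\R^d\times\mathbb{C}\times\R^{k-1}$. We fix a smooth closed convex hypersurface $Y_0$ of $\R^d\times\R\times\{0\}$ that contains the flat disc $B_1\times\{0\}$. For $0<\varepsilon\le1$, we put:
$$\omega=\varepsilon^{-k-3/2},\qquad w(x)=\varepsilon\chi(x)e^{i\omega x_1},\qquad y(x)=(x,w(x),0).$$
Let $Y$ be obtained from $Y_0$ by replacing the flat disc with $y(B_1)$. For $\varepsilon$ small, $Y$ is embedded and isotopic to $Y_0$, so its unit normal bundle is $S^d\times S^k$. We regard $\chi$ as a function on $Y$, extended by zero, and we set:
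$$\rho=c\,\varepsilon\chi+\rho_0,$$
where $c,\rho_0\in(0,1)$ are to be chosen.

Let us check the hypotheses of Lemma 3.4. For $v\in\R^d$, we have:
$$Dw(v)=\varepsilon\big(D\chi(v)+i\omega\chi v_1\big)e^{i\omega x_1},$$
\begin{equation}\label{hess}
D^2w(v,v)=\varepsilon\big(D^2\chi(v,v)+2i\omega v_1D\chi(v)-\omega^2\chi v_1^2\big)e^{i\omega x_1}.
\end{equation}
Suppose that $v$ has length one for the induced metric $g$. The first formula gives $|v|\le1$ and $\varepsilon\omega\chi|v_1|\le1$. The second one then gives $\varepsilon\chi\,|D^2y(v,v)|\le C$. Now $II(v,v)$ is the normal part of $D^2y(v,v)$, and:
$$|\nabla\rho|\le|D\rho|\le Cc,\qquad\nabla^2\rho(v,v)=c\,\varepsilon D^2\chi(v,v)-\langle\nabla\rho,D^2y(v,v)\rangle.$$
It follows that $|\nabla\rho|$, $c\varepsilon\chi|II|$ and $c\varepsilon\chi|\nabla^2\rho|$ are at most $Cc$ on all of $Y$. We fix $c$, independent of $\varepsilon$, with $Cc\le\eta/2$. The tensors $II$ and $\nabla^2\rho$ do not depend on $\rho_0$, so for each $\varepsilon$ we can choose $\rho_0$ such that $\rho_0|II|$ and $\rho_0|\nabla^2\rho|$ are at most $\eta/2$. The lemma applies, and $F$ is a strictly $k$-convex immersion. Its image lies within distance $3$ of $Y_0$.

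Since $g\ge I$ and $g_{11}\ge(\varepsilon\omega\chi)^2$, we have:
\begin{equation}\label{det}
\sqrt{\det g}\ge\max(1,\varepsilon\omega\chi).
\end{equation}
Keeping only the part that lies over $B_{1/2}$, we find:
$$\vol(F)\ge\frac{s_k}2\,(c\varepsilon)^k\,\varepsilon\omega\,\vol(B_{1/2})=\frac{s_k}2\,c^k\vol(B_{1/2})\,\varepsilon^{-1/2}.$$

It remains to estimate $T(M)$. Outside $y(B_1)$, the radius is constant and $Y$ coincides with $Y_0$. The contribution of this part is at most $s_n\tau(Y_0)=2s_n$. At a point $y(x)$, the form $Q$ is the Hessian of a function at a critical point. Its matrix in the coordinates $x$ is therefore the matrix of second derivatives:
$$q=\langle D^2y,\nu\rangle+c\,\varepsilon D^2\chi.$$
Let $m=1+\omega\sqrt\chi$. By (\ref{hess}) and the inequality $|D\chi|\le C\sqrt\chi$, we have, for $i,l\ge2$:
$$|q_{11}|\le C\varepsilon m^2,\qquad|q_{1i}|\le C\varepsilon m,\qquad|q_{il}|\le C\varepsilon.$$
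As in Proposition 3.1, this gives $|\det q|\le C\varepsilon^dm^2$. Using (\ref{det}), we obtain:
$$|\det Q|\,dy=\frac{|\det q|}{\sqrt{\det g}}\,dx\le C\varepsilon^d\,\frac{1+\omega^2\chi}{\max(1,\varepsilon\omega\chi)}\,dx\le C\varepsilon^{d-1}\omega\,dx.$$
Finally $\varepsilon^{d-1}\omega=\varepsilon^{d-k-5/2}\le\varepsilon^{1/2}$. Thus $T(M)\le2s_n+C\varepsilon^{1/2}$, and it suffices to take $\varepsilon$ small. $\hfill\Box$

Here again the total curvature is almost minimal, since the Chern-Lashof inequality gives $T(M)\ge2s_n$ for every immersion of $S^{n-k}\times S^k$.

\section{Submanifolds with curvature bounded from below}

We begin with some earlier work. At a point farthest from the origin, a closed submanifold has a definite second fundamental form in the radial direction. Omori [Om] showed that for bounded complete submanifolds, points with this property still exist if the sectional curvature is bounded from below. To estimate the volume, we need to know that they carry a definite amount of total curvature. We measure this with the Alexandrov-Bakelman-Pucci method, in the Riemannian form due to Cabr\'e [Ca] (see also [WZ]). The factorization of the Jacobian used below appears in [Ca] and [CMS].

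\begin{theorem}
Let $M$ be a closed manifold of dimension $n\ge2$ and let $f:M\to B_R\subset\R^N$ be an immersion whose sectional curvature is at least $-\kappa^2/R^2$, where $\kappa\ge0$. Put:
$$L(n,\kappa)=(2+2\kappa)^{2n}\,e^{2(n-1)\kappa(1+\kappa)}.$$
If $N=n+1$, then:
$$\vol(M)\le L(n,\kappa)\,R^n\,T(M).$$
In general, $\vol(M)\le c(n,N)L(n,\kappa)R^n\tau(f)$ for a constant $c(n,N)$.
\end{theorem}

{\it Proof.} We may assume that $R=1$. Let $u=\frac12|f|^2$, so that $0\le u\le\frac12$. If $f^\perp$ denotes the normal part of $f$, then:
$$\nabla^2u=I-B,\qquad\hbox{where } B=-A_{f^\perp}.$$
Let $t=4(1+\kappa)^2$ and let $\Phi:M\to M$ be the smooth map $\Phi(x)=\exp_x(-t\nabla u(x))$. Let $\mathcal{C}$ be the set of the points at which, for some $y\in M$, the function:
$$u-\frac1{2t}\operatorname{dist}(\,\cdot\,,y)^2$$
attains its maximum. This set is compact.

Fix $y\in M$, a corresponding maximum point $x$ and a minimizing geodesic $\gamma:[0,1]\to M$ from $x$ to $y$, of length $\ell$. Comparing the values at $x$ and $y$, we get $\ell^2\le t$. So $a=\kappa\ell$ satisfies:
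\begin{equation}\label{a}
a\le2\kappa(1+\kappa)\qquad\hbox{and}\qquad1+a\le t/2.
\end{equation}
Among the paths $\beta:[0,1]\to M$ that end at $y$, the geodesic $\gamma$ minimizes $\frac12\int_0^1|\beta'|^2-t\,u(\beta(0))$. The first variation gives $\gamma'(0)=-t\nabla u(x)$, that is $\Phi(x)=y$. Hence $\Phi(\mathcal{C})=M$. The second variation gives:
\begin{equation}\label{index}
\mathcal{I}(X,X)\ge t\,\nabla^2u\big(X(0),X(0)\big)
\end{equation}
for every field $X$ along $\gamma$ with $X(1)=0$, where $\mathcal{I}$ is the index form of $\gamma$.

The point $y$ is not conjugate to $x$ along $\gamma$. Otherwise, let $J\ne0$ be a Jacobi field vanishing at both ends, and let $Z$ be a field with $Z(0)=J'(0)$ and $Z(1)=0$. For $X=J+\theta Z$, the left-hand side of (\ref{index}) is $-2\theta|J'(0)|^2+O(\theta^2)$ and the right-hand side is $O(\theta^2)$. This is impossible for small $\theta>0$. As $\gamma$ is minimizing, it therefore contains no point conjugate to $x$.

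In a parallel orthonormal frame along $\gamma$, let $J_0$ and $J_1$ be the matrix solutions of the Jacobi equation with $J_0(0)=J_1'(0)=I$ and $J_0'(0)=J_1(0)=0$. The matrix $J_1(1)$ is invertible. With $G=J_1(1)^{-1}J_0(1)$, we have:
$$d\Phi_x=J_0(1)-tJ_1(1)\nabla^2u=J_1(1)\,\big(G-t\nabla^2u\big).$$
By the Rauch comparison theorem, $|\det J_1(1)|\le(\sinh a/a)^{n-1}\le e^{(n-1)a}$. Here and below, the expressions involving $a$ are extended by continuity to $a=0$.

For a unit vector $v$, the Jacobi field $X$ with $X(0)=v$ and $X(1)=0$ satisfies $X'(0)=-Gv$. So $G$ is symmetric and $\langle Gv,v\rangle=\mathcal{I}(X,X)$. By (\ref{index}), $G\ge t\nabla^2u$. On the other hand, $X$ minimizes $\mathcal{I}$ among the fields with the same boundary values. Let us compare it with the parallel extension of $v$ multiplied by $\psi(s)=\sinh(a(1-s))/\sinh a$. The curvature bound gives:
$$\langle Gv,v\rangle\le\int_0^1(\psi'^2+a^2\psi^2)\,ds=a\coth a\le1+a.$$
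Together with (\ref{a}), this yields:
$$0\le G-t\nabla^2u=G-tI+tB\le tB.$$
Consequently, at every point of $\mathcal{C}$:
$$|\det d\Phi|\le e^{(n-1)a}\,t^n\det B\le L(n,\kappa)\det B.$$
Since $\Phi(\mathcal{C})=M$ and $|f^\perp|\le1$, the area formula implies:
$$\vol(M)\le L(n,\kappa)\int_{\mathcal{C}}\ \max_{\xi\in S_x}|\det A_\xi|\,dx.$$
When $N=n+1$, the integrand is $|K|$. In general, $\xi\mapsto\det A_\xi$ is a homogeneous polynomial of degree $n$ in $N-n$ variables. On this finite-dimensional space, the supremum norm and the $L^1$ norm over the unit sphere are equivalent, which ends the proof. $\hfill\Box$

For hypersurfaces, a bound on the Ricci curvature is enough. We thus obtain an estimate of the kind proved in [Oa] for $n=3$, in every dimension and for every lower bound.

\begin{corollary}
Let $n\ge2$ and $\alpha\ge0$. If $M$ is a closed hypersurface immersed in $B_R\subset\R^{n+1}$ with $\operatorname{Ric}\ge-\alpha/R^2$, then:
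$$\vol(M)\le L\big(n,\sqrt{(n-1)\alpha}\,\big)\,R^n\,T(M).$$
\end{corollary}

{\it Proof.} At a given point, choose the normal so that $\sigma_1\ge0$, and let $\lambda_1\le\cdots\le\lambda_n$ be the principal curvatures. If $\lambda_1\ge0$, the sectional curvatures are nonnegative. If $\lambda_1<0$, the smallest one is $\lambda_1\lambda_n$. The Gauss equation gives $|\lambda_1|(\sigma_1+|\lambda_1|)\le\alpha/R^2$, and:
$$\lambda_n\le\sigma_1+(n-1)|\lambda_1|\le(n-1)(\sigma_1+|\lambda_1|).$$
So $\lambda_1\lambda_n\ge-(n-1)\alpha/R^2$, and Theorem 4.1 applies. $\hfill\Box$

By Theorem 3.6 with $k=2$, the Ricci curvature cannot be replaced with the scalar curvature in this statement when $n\ge7$.

We turn to the Lipschitz-Killing integrals. The next identity is an easy consequence of (\ref{div}). It is classical for surfaces and for convex hypersurfaces, and we claim no novelty for it.

\begin{lemma}
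For every closed cooriented hypersurface immersed in $\R^{n+1}$, $n\ge2$:
$$\int_MH_{n-2}\,dx=\int_M\Big(h^2-\frac1n|f^\top|^2\Big)K\,dx.$$
\end{lemma}

{\it Proof.} From (\ref{div}), $\nabla h=Sf^\top$ and $P_{n-1}S=KI$, we get:
$$\operatorname{div}(hP_{n-1}f^\top)=n\,hH_{n-1}-n\,h^2K+|f^\top|^2K.$$
We integrate this equality and apply (\ref{mink}) with $j=n-2$. $\hfill\Box$

\begin{theorem}
Let $n\ge2$. If $n-2\le j\le n$, every closed cooriented hypersurface immersed in $B_R\subset\R^{n+1}$ satisfies:
$$\left|\int_MH_j\,dx\right|\le R^{n-j}\,T(M),$$
with equality for the sphere of radius $R$. If $0\le j\le n-3$, the left-hand side is unbounded on the closed hypersurfaces embedded in $B_R$ with $T(M)\le3s_n$.
\end{theorem}

{\it Proof.} The case $j=n$ is trivial. As $h^2+|f^\top|^2\le R^2$, the cases $j=n-1$ and $j=n-2$ follow from (\ref{mink}) and Lemma 4.3. The last assertion is Corollary 3.5. $\hfill\Box$

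\begin{corollary}
If $M$ is a closed $(n-2)$-convex hypersurface immersed in $B_R\subset\R^{n+1}$, then:
$$\vol(M)\le R^n\,T(M),$$
with equality only for the sphere of radius $R$.
\end{corollary}

{\it Proof.} By (\ref{mink}), $\int_MH_j\,dx\le R\int_MH_{j+1}\,dx$ for $0\le j\le n-3$. Hence:
$$\vol(M)\le R^{n-2}\int_MH_{n-2}\,dx\le R^n\,T(M).$$
If equality holds, Lemma 4.3 shows that $h^2=R^2$ on the nonempty open set $\{K\ne0\}$. This set is then mapped into $\partial B_R$, so $|K|=R^{-n}$ on it and it is also closed. Thus $f$ is a covering of $\partial B_R$, and therefore a diffeomorphism onto it. $\hfill\Box$

For $k$-convex immersed hypersurfaces, the inequality $(*)$ is thus true when $n\le k+2$ and false when $n\ge2k+3$. For $k=0$, which is the original problem, this covers all dimensions. For $k\ge1$, our arguments leave the range $k+3\le n\le2k+2$ undecided. The first case is that of mean convex hypersurfaces of $\R^5$.

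\end{document}
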